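# Universal bounds on force constants and the speed of sound in Coulomb matter

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the force constants of a stable molecule in many-body Schrödinger theory are bounded by a universal function of the interatomic distances. The bound does not depend on the nuclear charges or on the numbers of nuclei and electrons. In a crystal with mean atomic mass $M$ and minimal spacing $a$, every sound speed obeys $Mv^2\le C(a^{-7}+a^{-2})$. For spacings at least of the order of the Bohr radius, this proves the bounds on sound speeds and vibrational frequencies proposed by Trachenko and coauthors, up to the numerical constant. The main tool is a Sommerfeld-type estimate valid for every ground state.

## 1. Introduction

Let $K\ge2$ nuclei of charges $z_1,\dots,z_K>0$ be clamped at distinct points $R=(R_1,\dots,R_K)$ of $\mathbb R^3$. In atomic units, $N$ electrons in their field are described by
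$$
H_R=-\frac12\sum_{i=1}^N\Delta_i+\mathcal V,\qquad
\mathcal V=-\sum_{i,j}\frac{z_j}{|x_i-R_j|}+\sum_{i<i'}\frac1{|x_i-x_{i'}|}+\sum_{j<j'}\frac{z_jz_{j'}}{|R_j-R_{j'}|},
$$
acting on $\bigwedge^NL^2(\mathbb R^3;\mathbb C^2)$. The Born–Oppenheimer energy is $E(R)=\inf\operatorname{spec}H_R$. A ground state exists whenever $N<\sum_jz_j+1$ [18]. At a local minimum of $E$, the second derivatives are the force constants. They determine the vibrational frequencies and, in bulk, the speed of sound.

Trachenko, Monserrat, Pickard and Brazhkin [16] proposed that the speed of sound in condensed matter is at most
$$
v_u=\alpha c\,(m_e/2m_p)^{1/2}\approx36\ \mathrm{km/s},
$$
with the bound decreasing like the inverse square root of the atomic mass $M$. A similar bound on phonon frequencies was proposed in [17]. In atomic units these statements read $Mv^2\lesssim1$ and $M\omega^2\lesssim1$.

The argument for them is dimensional and has two inputs. The first is that interatomic distances are of the order of the Bohr radius. The second is that, at such distances, the second derivatives of $E$ are at most of order one for every element. The second input is taken from measured moduli. Dimensional analysis cannot supply it, because the charges $z_j$ are dimensionless.

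The rigorous bounds known to us all grow with the charges. Moving one nucleus with the electrons frozen gives $\Delta_{R_j}E\le4\pi z_j\rho(R_j)$, where $\rho$ is the electron density [1, 11]. This is of order $z_j^4$ for a heavy atom. Scaling arguments involve the total kinetic energy, which is of order $z^{7/3}$ per atom.

Thomas–Fermi theory suggests that the charges should drop out. In that theory two heavy atoms at distance $\delta$ interact with an energy proportional to $\delta^{-7}$, whose coefficient is independent of the charges [2]. Solovej conjectured the same universality for $E$ [14], and Samojlow proved it in reduced Hartree–Fock theory [12]. For the Schrödinger operator, charge-independent bounds on the excess charge, the atomic ionization energy and the atomic radius were recently obtained in [10]. None of these results controls derivatives of $E$.

In this paper we derive the second input from the Schrödinger equation. For a displacement $u=(u_1,\dots,u_K)$, with scalar or vector entries, put
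$$
\delta_j=\min_{j'\ne j}|R_j-R_{j'}|,\qquad
L_j(u)=\max_{j'\ne j}\frac{|u_j-u_{j'}|}{|R_j-R_{j'}|},\qquad
w(r)=r^{-7}+r^{-2}.
$$
Since $E$ need not be smooth, we define, at a local minimum $R$,
$$
E''(R;u)=\limsup_{t\to0}\,2t^{-2}\big(E(R+tu)-E(R)\big).
$$
The constants $C,c>0$ below are universal. In particular they do not depend on $N$, $K$, the charges or the positions.

**Theorem 1.1.** *Let $R$ be a local minimum of $E$ at which $H_R$ has a ground state. Then for every $u\in\mathbb R^{3K}$,*
$$
E''(R;u)\le C\min\Big\{\sum_j\big(\delta_j^{-9}+\delta_j^{-4}\big)|u_j|^2,\ \ \sum_jw(\delta_j)L_j(u)^2\Big\}.
$$

**Corollary 1.2.** *If in addition $E$ is twice differentiable at $R$ and the nuclei have masses $M_j$, then every harmonic vibrational frequency satisfies*
$$
\omega^2\le C\max_j\ (\delta_j^{-9}+\delta_j^{-4})/M_j .
$$

Next consider a periodic crystal with $p$ nuclei of integer charges per cell and mean mass $M$ per nucleus. Let $R^{(n)}$ consist of $n^3$ cells, filled with electrons to neutrality. The energy per atom after a linear deformation $F$ is
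$$
W(F)=\liminf_{n\to\infty}\frac{E(FR^{(n)})}{pn^3}.
$$
We do not need the existence of the limit; see [3] on that question.

Sound speeds are defined when $W$ has a second-order Taylor expansion at the identity $I$, which we assume. For a unit vector $k$, let $Q(k)$ be the Hessian at $0$ of $u\mapsto W(I+u\otimes k)$. The crystal is *elastically stable* if $Q(k)\ge0$ for all $k$. The eigenvalues of $Q(k)$ are then $Mv_1^2,Mv_2^2,Mv_3^2$, where $v_1,v_2,v_3$ are the sound speeds in direction $k$.

Let $v_{\rm rms}^2$ be the average of $v_s^2$ over the three branches and all directions. The pressure $P$ is given by $3P\Omega=-\frac{d}{d\lambda}W(\lambda I)|_{\lambda=1}$, where $\Omega$ is the volume per atom.

**Theorem 1.3.** *In every elastically stable crystal and in every direction,*
$$
M(v_1^2+v_2^2+v_3^2)\le\frac Cp\sum_{j=1}^pw(\delta_j),\tag{1.1}
$$
*where the $\delta_j$ are the nearest-neighbour distances in the infinite crystal. Moreover,*
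$$
Mv_{\rm rms}^2\le\frac{10}9\big(-W(I)+3P\Omega\big).\tag{1.2}
$$

The bound (1.2) involves no spacing and is useful for light elements. For hydrogen at zero pressure it reads
$$
v_{\rm rms}\le(10/9)^{1/2}\,|2W(I)|^{1/2}\,v_u .
$$
With the empirical value $W(I)\approx-0.587$, the right side is about $1.14\,v_u$.

Theorem 1.1 and (1.1) rest on a quantum version of Earnshaw's theorem, which requires no equilibrium. We write $\operatorname{Av}_e$ for the average over unit vectors $e\in S^2$.

**Theorem 1.4.** *Suppose that $H_R$ has a ground state. If $f\in\mathbb R^K$ and $\max_jL_j(f)\le c$, then*
$$
\operatorname{Av}_eE(R_1+f_1e,\dots,R_K+f_Ke)\le E(R)+C\sum_jw(\delta_j)L_j(f)^2 .
$$
*Neither exponent in $w$ can be improved in this inequality.*

The independence of the charges comes from the next estimate. For a normalized ground state $\Psi$, define, with spins summed,
$$
\rho(x)=N\int|\Psi(x,X')|^2\,dX',\qquad\tau(x)=N\int|\nabla_1\Psi(x,X')|^2\,dX'.
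$$
Let $d(x)=\min_j|x-R_j|$.

**Theorem 1.5.** *For every ground state and every ball $B=B(x,r)$ with $d(x)\ge2r$,*
$$
\int_B\rho\le C(1+r^{-3}),\qquad\int_B\tau\le Cw(r).
$$

For small $r$ these are the powers given by the Sommerfeld solution of the Thomas–Fermi equation. Solovej obtained estimates of this kind for Hartree–Fock atoms by a bootstrap over length scales [13]. In [10], local electron counts are bounded for Schrödinger states whose energy is close to the minimum over *all* electron numbers. Both proofs compare with Thomas–Fermi theory. Theorem 1.5 holds for each fixed $N$, and its proof uses no semiclassical analysis.

**Remark 1.6.** We do not prove the first input above, namely that equilibrium distances are bounded below independently of the charges. Theorem 1.1 and (1.1) are bounds at given spacing, and (1.1) holds at any pressure. We also do not obtain the numerical value $v_u$.

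**Remark 1.7.** One may replace $W(F)$ by its infimum over the positions of the nuclei inside the cell. If the given crystal attains this infimum at $F=I$, the replacement lowers $W$ and leaves $W(I)$ unchanged. The proof of Theorem 1.3 then applies to the relaxed energy as well.

We now describe the proof. We deform space so that the core electrons move rigidly with their nucleus, as in Hunziker's distortion method [5]. All displacements are parallel to one vector $e$. By Newton's theorem, averaging over $e$ leaves the Coulomb energy exactly unchanged. The only cost is kinetic energy between the cores, which Theorem 1.5 controls.

Theorem 1.5 follows from two further trial states. Moving the two spin components in opposite directions bounds the number of close pairs by the kinetic energy. Replacing one electron by a spherical cloud bounds the kinetic energy by nearest-neighbour distances. A bootstrap over scales then closes these two inequalities.

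Spherical averaging of this kind is used for classical Coulomb gases by Leblé [6] and Thoma [15], under the name isotropic averaging. Its two quantum forms, Lemmas 2.2 and 2.3, appear to be new. The second runs in the direction opposite to the nearest-neighbour inequalities of Lieb and Yau [9].

The trial states are constructed in Section 2. Section 3 contains the proof of Theorem 1.5, and Section 4 the proofs of the other results.

### Conventions

Throughout, $\Psi$ is a normalized ground state of $H_R$, and $\langle\cdot\rangle$ is the expectation in $\Psi$. Newton's theorem is used in the form
$$
\operatorname{Av}_e|y+te|^{-1}=\frac1{\max\{|y|,|t|\}},\qquad y\in\mathbb R^3,\ t\in\mathbb R.\tag{N}
$$
For smooth $h:\mathbb R^3\to\mathbb R$ with bounded first and second derivatives, set
$$
\mathcal K(h)=\int\big(|\nabla h|^2\tau+|\nabla^2h|^2\rho\big).
$$
Such a function is *admissible* if $|\nabla h|\le1/2$. For a ball $B$, the concentric ball with $m$ times its radius is $mB$.

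## 2. Properties of the ground state

Let $\xi:\mathbb R^3\to\mathbb R^3$ be smooth, with bounded first and second derivatives and $\|D\xi\|\le1/2$. Then $x\mapsto x+\xi(x)$ is a diffeomorphism, whose Jacobian we denote by $J$. The formula
$$
(U_\xi\psi)(x+\xi(x))=J(x)^{-1/2}\psi(x)
$$
defines a unitary operator that preserves $H^1$. A change of variables gives
$$
\|\nabla U_\xi\psi\|^2=\int\big|(I+D\xi)^{-T}\big(\nabla\psi-\tfrac12\psi\nabla\log J\big)\big|^2 .\tag{2.1}
$$

Let $\mathcal E(\xi)$ be the energy of $U_\xi^{\otimes N}\Psi$ with the nuclei placed at $R_j+\xi(R_j)$. Then
$$
\mathcal E(0)=E(R),\qquad\mathcal E(\xi)\ge E(R+\xi(R)).
$$
Let $y_a$ run over all electrons and nuclei, with charges $q_a$. The potential part of $\mathcal E(\xi)$ is
$$
\sum_{a<b}q_aq_b\,\big\langle|y_a-y_b+\xi(y_a)-\xi(y_b)|^{-1}\big\rangle .\tag{2.2}
$$

**Lemma 2.1 (Mean value estimate).** *Let $h$ be admissible. For $\xi=he$, the average of (2.2) over $e$ equals $\langle\mathcal V\rangle$. Moreover,*
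$$
\operatorname{Av}_e\mathcal E(he)\le E(R)+C\mathcal K(h).
$$

*Proof.* Since $|h(y_a)-h(y_b)|\le|y_a-y_b|/2$, the first claim follows from (N).

For $\xi=he$ we have
$$
J=1+e\cdot\nabla h\in[\tfrac12,\tfrac32],\qquad(I+D\xi)^{-T}v=v-J^{-1}(e\cdot v)\nabla h .
$$
Put $m=|\nabla h||\nabla\psi|+|\nabla^2h||\psi|$. The vector inside the modulus in (2.1) equals
$$
\nabla\psi-Y_e+O(|\nabla h|\,m),\qquad Y_e=(e\cdot\nabla\psi)\nabla h+\tfrac12\psi\,(\nabla^2h)e .
$$
We have $|Y_e|\le m$ and $|\nabla\psi||\nabla h|\le m$. Hence the squared modulus is
$$
|\nabla\psi|^2-2\operatorname{Re}\big(\overline{\nabla\psi}\cdot Y_e\big)+O(m^2).
$$
The middle term is linear in $e$ and averages to zero. Therefore
$$
\operatorname{Av}_e\|\nabla U_{he}\psi\|^2\le\|\nabla\psi\|^2+C\int\big(|\nabla h|^2|\nabla\psi|^2+|\nabla^2h|^2|\psi|^2\big).\tag{2.3}
$$
Applying (2.3) in each electron variable proves the second claim. ∎

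If different electrons are moved in different directions, averaging lowers their repulsion. Spin allows us to do this while preserving antisymmetry.

**Lemma 2.2 (Close pairs).** *Let $h\ge0$ be admissible and vanish at all nuclei. With the convention $1/0=\infty$, put*
$$
g(x,y)=\Big[\frac1{|x-y|}-\frac1{h(x)+h(y)}\Big]_+ .
$$
*Then*
$$
\Big\langle\sum_{i<i'}g(x_i,x_{i'})\Big\rangle\le C\mathcal K(h).
$$

*Proof.* Fix one of the Pauli matrices $\sigma^\beta$, $\beta=1,2,3$. Let $U$ act as $U_{he}$ on its eigenspace with eigenvalue $+1$, and as $U_{-he}$ on the other eigenspace. The state $U^{\otimes N}\Psi$ is normalized and antisymmetric. Its energy for the original nuclei is therefore at least $E(R)$.

We average this energy over $e$. By (2.3), applied to each spin component, the kinetic energy increases by at most $C\mathcal K(h)$.

Since $h(x)\le|x-R_j|/2$, formula (N) shows that the nuclear attraction is unchanged. The repulsion between electrons of equal spin is unchanged as in Lemma 2.1. For electrons of opposite spin at $x$ and $y$, the repulsion becomes
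$$
\frac1{\max\{|x-y|,\,h(x)+h(y)\}}=\frac1{|x-y|}-g(x,y).
$$
The projection onto opposite spins is $\frac12(1-\sigma_i^\beta\sigma_{i'}^\beta)$. We obtain
$$
\Big\langle\sum_{i<i'}g(x_i,x_{i'})\,\tfrac12\big(1-\sigma_i^\beta\sigma_{i'}^\beta\big)\Big\rangle\le C\mathcal K(h).
$$

Now sum over $\beta$. The operator $\sum_\beta\sigma_i^\beta\sigma_{i'}^\beta$ has eigenvalues $1$ and $-3$, so the three projections add up to at least the identity. They commute with $g\ge0$, and the lemma follows. ∎

Let $\ell_i$ be the distance from $x_i$ to the nearest other particle, electron or nucleus.

**Lemma 2.3 (Reverse Hardy inequality).** *For real $\chi\in C_c^\infty(\mathbb R^3)$,*
$$
\int\chi^2\tau\le4\int|\nabla\chi|^2\rho+C\Big\langle\sum_i\chi(x_i)^2\,\ell_i^{-2}\Big\rangle .
$$

*Proof.* **Step 1.** Fix a point $y$ that is not a nucleus. Write $X'=(x_2,\dots,x_N)$ and
$$
\ell(X')=\min\{d(y),|x_2-y|,\dots,|x_N-y|\}.
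$$
Let $\Phi\in H^1(\mathbb R^{3(N-1)};(\mathbb C^2)^{\otimes N})$ be antisymmetric in the particles $2,\dots,N$. We claim that
$$
\int\Big(\tfrac12|\nabla'\Phi|^2+\big(\mathcal V(y,X')-E(R)\big)|\Phi|^2\Big)dX'\ge-C\int\ell^{-2}|\Phi|^2\,dX'.\tag{2.4}
$$

By Hardy's inequality, both sides are continuous in the $H^1$ norm. The same inequality shows that $\min\{1,[\ell/\varepsilon-1]_+\}\Phi\to\Phi$ in $H^1$ as $\varepsilon\to0$. So we may assume that $\Phi$ vanishes where $\ell$ is small.

Fix a real radial $\varphi\in C_c^\infty(B(0,1))$ with $\int\varphi^2=1$. Put $\varphi_\ell(x)=\ell^{-3/2}\varphi(x/\ell)$ and
$$
\Xi(x_1,X')=\varphi_{\ell(X')}(x_1-y)\,\Phi(X').
$$
Then $\Xi\in H^1$ and $\|\Xi\|=\|\Phi\|$.

On the support of $\Xi$, electron $1$ is strictly closer to $y$ than every other electron. The $N$ terms in the antisymmetrization of $\Xi$ therefore have disjoint supports. Antisymmetrizing does not change the Rayleigh quotient, so the energy of $\Xi$ is at least $E(R)\|\Phi\|^2$.

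All other particles lie outside the ball $B(y,\ell)$. By (N), the potential energy of $\Xi$ is exactly $\int\mathcal V(y,X')|\Phi|^2$.

For the kinetic energy we use
$$
|\nabla'\ell|\le1,\qquad\int\varphi_\ell\,\partial_\ell\varphi_\ell=0,\qquad\int\big(|\nabla\varphi_\ell|^2+|\partial_\ell\varphi_\ell|^2\big)=C\ell^{-2}.
$$
These give $\|\nabla\Xi\|^2\le\|\nabla'\Phi\|^2+C\int\ell^{-2}|\Phi|^2$, which proves (2.4).

**Step 2.** Test the equation $H_R\Psi=E(R)\Psi$ with $\chi(x_1)^2\Psi$:
$$
\frac12\int\chi^2|\nabla_1\Psi|^2+\operatorname{Re}\int\chi\overline\Psi\,\nabla\chi\cdot\nabla_1\Psi
+\int\chi^2\Big(\tfrac12|\nabla'\Psi|^2+(\mathcal V-E(R))|\Psi|^2\Big)=0 .
$$
Apply (2.4) to $\Phi=\Psi(y,\cdot)$ for almost every $y$. It shows that the last integral is at least $-C\langle\chi(x_1)^2\ell_1^{-2}\rangle$.

The middle term is at least $-\frac14\int\chi^2|\nabla_1\Psi|^2-\int|\nabla\chi|^2|\Psi|^2$. Multiplying by $4N$ gives the lemma. ∎

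## 3. Estimates away from the nuclei

Call a ball $B=B(x,r)$ *free* if $d(x)\ge8r$. For such a ball define
$$
G(B)=\int_B(\tau+r^{-2}\rho),\qquad G^*=\int_{4B}(\tau+r^{-2}\rho),\qquad\nu=\int_{2B}\rho .
$$

**Lemma 3.1 (Iterative step).** *There is $c_0\in(0,1]$ such that, for every free ball and every $b\in(0,c_0r]$,*
$$
\nu\le C\big(1+(rG^*)^{1/2}\big),\tag{3.1}
$$
$$
G(B)\le Cb^{-2}\nu+Cb\,r^{-2}G^* .\tag{3.2}
$$

*Proof.* Choose $\zeta\in C_c^\infty(4B;[0,1])$ equal to one on $3B$, with $|\nabla\zeta|\le C/r$ and $|\nabla^2\zeta|\le C/r^2$. Choose $c_0$ so that $h=s\zeta$ is admissible for $0<s\le c_0r$. This function vanishes at the nuclei, and $\mathcal K(h)\le Cs^2r^{-2}G^*$.

Let $\Pi(s)$ be the expected number of pairs of electrons in $3B$ at distance at most $s$. For each such pair, $g\ge1/s-1/(2s)=1/(2s)$. Lemma 2.2 yields
$$
\Pi(s)\le Cs^3r^{-2}G^*,\qquad0<s\le c_0r.\tag{3.3}
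$$

Divide $2B$ into a bounded number of sets of diameter at most $c_0r$, and let $n_a$ be the numbers of electrons in them. By the Cauchy–Schwarz inequality,
$$
\nu^2\le\Big\langle\Big(\sum_an_a\Big)^2\Big\rangle\le C\Big\langle\sum_an_a^2\Big\rangle\le C\big(\nu+2\Pi(c_0r)\big).
$$
Together with (3.3), this proves (3.1).

Suppose now that $x_i\in2B$ and $\ell_i\le s\le c_0r$. All nuclei are at distance at least $6r$ from $x_i$, so the particle nearest to $x_i$ is an electron in $3B$. The expected number of such indices $i$ is at most $2\Pi(s)$. A dyadic decomposition and (3.3) give
$$
\Big\langle\sum_{i:\,x_i\in2B}\ell_i^{-2}\Big\rangle
\le b^{-2}\nu+2\sum_{m\ge0}(2^{-m-1}b)^{-2}\,\Pi(2^{-m}b)
\le b^{-2}\nu+Cb\,r^{-2}G^*.
$$
Apply Lemma 2.3 with $\chi\in C_c^\infty(2B;[0,1])$ equal to one on $B$ and $|\nabla\chi|\le C/r$. Since $r^{-2}\le b^{-2}$, we obtain (3.2). ∎

*Proof of Theorem 1.5.* Fix $r_0>0$, and let $\Lambda$ be the supremum of $G(B)/w(r)$ over free balls of radius $r\le r_0$. It is finite, because $G(B)/w(r)\le r_0^2\int\tau+N$.

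Let $B$ be one of these balls. Every $y\in4B$ has $d(y)\ge4r$. Hence $4B$ is covered by a bounded number of free balls of radius $r/2$, and
$$
G^*\le C\Lambda w(r).
$$

In Lemma 3.1 take $b=\varepsilon\min\{r,r^2\}$ with $0<\varepsilon\le c_0$. Then $br^{-2}\le\varepsilon$, and
$$
G(B)\le C\varepsilon^{-2}(r^{-2}+r^{-4})\Big(1+\big(\Lambda\,r\,w(r)\big)^{1/2}\Big)+C\varepsilon\Lambda w(r).
$$
Considering $r\le1$ and $r\ge1$ separately, we see that
$$
(r^{-2}+r^{-4})\big(1+(r\,w(r))^{1/2}\big)\le Cw(r).
$$
Dividing by $w(r)$ and taking the supremum gives
$$
\Lambda\le C\varepsilon^{-2}(1+\Lambda^{1/2})+C\varepsilon\Lambda .
$$
Fix a universal $\varepsilon$ with $C\varepsilon\le1/2$. Then $\Lambda\le C$, independently of $r_0$.

Thus $G(B)\le Cw(r)$ for every free ball. This bounds $\int_B\tau$. It also gives $G^*\le Cw(r)$, so (3.1) yields $\nu\le C(1+r^{-3})$.

Finally, a ball $B(x,r)$ with $d(x)\ge2r$ is covered by a bounded number of free balls of radius $r/8$. ∎

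## 4. Proofs of Theorems 1.1, 1.3 and 1.4

We first extend a displacement of the nuclei to all of space, keeping it constant near each nucleus.

**Lemma 4.1.** *For every $f\in\mathbb R^K$ there are smooth functions $h$ and $\tilde h$, with bounded first and second derivatives, such that $h(R_j)=\tilde h(R_j)=f_j$ for all $j$ and*
$$
\mathcal K(\tilde h)\le C\sum_j\delta_j^{-2}w(\delta_j)f_j^2,\tag{4.1}
$$
$$
\mathcal K(h)\le C\sum_jw(\delta_j)L_j(f)^2,\qquad|\nabla h|\le C\max_jL_j(f).\tag{4.2}
$$

*Proof.* Take $\eta\in C_c^\infty(B(0,1/2))$ equal to one on $B(0,1/4)$, and set
$$
\tilde h(x)=\sum_jf_j\,\eta\big((x-R_j)/\delta_j\big).
$$
The summands have disjoint supports. The derivatives of the $j$-th summand are supported in the annulus $\delta_j/4\le|x-R_j|\le\delta_j/2$, on which $d(x)\ge\delta_j/4$. Cover this annulus by a bounded number of balls of radius $\delta_j/8$ centred in it. Theorem 1.5 then gives (4.1).

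For $h$ we use a Whitney partition of unity [4, Section 1.4]. There are balls $B_m=B(y_m,d_m/10)$, with $d_m=d(y_m)$, that cover $\mathbb R^3\setminus\{R_1,\dots,R_K\}$ with bounded overlap. There are also functions $\phi_m\in C_c^\infty(B_m)$ that sum to one on this set and satisfy $|\nabla\phi_m|\le Cd_m^{-1}$ and $|\nabla^2\phi_m|\le Cd_m^{-2}$.

Let $R_{j(m)}$ be a nucleus nearest to $y_m$, and put
$$
h=\sum_mf_{j(m)}\phi_m .
$$
If $B_m$ meets $B_{m'}$, then
$$
\tfrac9{11}\le d_{m'}/d_m\le\tfrac{11}9,\qquad|R_{j(m)}-R_{j(m')}|\le3d_m .
$$
On $B_m$ we have $h-f_{j(m)}=\sum_{m'}(f_{j(m')}-f_{j(m)})\phi_{m'}$, and hence
$$
|\nabla h|+d_m|\nabla^2h|\le CL_{j(m)}(f).
$$
Moreover, $h=f_{j(m)}$ on $B_m$ if $3d_m<\delta_{j(m)}$. In particular, $h$ extends smoothly to the nuclei with the required values, and its second derivatives are bounded.

By Theorem 1.5, the ball $B_m$ contributes at most $CL_{j(m)}(f)^2w(d_m)$ to $\mathcal K(h)$. It contributes nothing unless $d_m\ge\delta_{j(m)}/3$.

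For given $j$ and $s>0$, only boundedly many $m$ satisfy $j(m)=j$ and $s\le d_m<2s$. Indeed, these balls have radius at least $s/10$, lie in $B(R_j,3s)$, and have bounded overlap. Since $w(2r)\le w(r)/4$,
$$
\mathcal K(h)\le C\sum_jL_j(f)^2\sum_{l\ge0}w(2^l\delta_j/3)\le C\sum_jw(\delta_j)L_j(f)^2 .\qquad∎
$$

*Proof of Theorem 1.4.* If $c$ is small, the function $h$ in (4.2) is admissible. The inequality then follows from Lemma 2.1.

For optimality, take $K=2$, $f=(t,0)$ and $\delta=|R_1-R_2|$, so that $L_1(f)=L_2(f)=|t|/\delta$. We use the following observation. Let $D$ be continuous on $(0,\infty)$, and suppose that $sD(s)$ is not concave. Then $D(|x|)$ is not superharmonic on $\mathbb R^3\setminus\{0\}$. Hence there are $s>0$ and $0<t_0\le cs$ such that
$$
\operatorname{Av}_eD(|se_1+t_0e|)>D(s).\tag{4.3}
$$

*Small distances.* Let $D$ be the Thomas–Fermi interaction energy of two neutral atoms of unit charge. It is positive by Teller's theorem [7], and it is $O(s^{-7})$ at infinity [2]. Thus $sD(s)$ is not concave.

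Take $z_1=z_2=z\in\mathbb N$ and $N=2z$. By [7], $z^{-7/3}E$ at nuclear distance $sz^{-1/3}$ converges to $D(s)$ plus a constant as $z\to\infty$. This quantity is bounded below uniformly in $s$ and $z$.

Choose $\delta=sz^{-1/3}$ and $t=t_0z^{-1/3}$. By (4.3) and Fatou's lemma, $\operatorname{Av}_eE-E$ is at least a positive multiple of $z^{7/3}=s^7\delta^{-7}$ for large $z$. The ratio $t/\delta$ stays fixed.

*Large distances.* Take $N=1$ and $z_1=z_2=z\to0$. Scaling gives
$$
E=z^2\big(D(z\delta)-2\big)+z^2/\delta,
$$
where $D(s)-2$ is now the lowest eigenvalue of $-\frac12\Delta-|x|^{-1}-|x-se_1|^{-1}$. Here $D(0+)=0$ and $D(\infty)=3/2$. Concavity of $sD(s)$ would force $D$ to be nonincreasing, so (4.3) applies.

The term $z^2/\delta$ is unchanged by averaging. With $\delta=s/z$ and $t=t_0/z$, the difference $\operatorname{Av}_eE-E$ is a positive multiple of $z^2=s^2\delta^{-2}$. ∎

*Proof of Theorem 1.1.* For $\beta=1,2,3$, use Lemma 4.1 to extend the $\beta$-th components of the vectors $u_j$ to a function $h_\beta$. We use either the first extension for all three components or the second for all three. Write $\mathbf h=(h_1,h_2,h_3)$.

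For small real $3\times3$ matrices $A$, put
$$
\mathcal F(A)=\mathcal E(A\mathbf h).
$$
This function is smooth near $A=0$. Indeed, the $A$-derivatives of the integrand in (2.1) are bounded by a constant times $|\nabla\psi|^2+|\psi|^2$. Since $\mathbf h$ is Lipschitz, those of each term in (2.2) are bounded by a constant times $|y_a-y_b|^{-1}$. These bounds are integrable, so dominated convergence applies.

Because $R$ is a local minimum, for small $A$ we have
$$
\mathcal F(A)\ge E(R_1+Au_1,\dots,R_K+Au_K)\ge E(R)=\mathcal F(0).\tag{4.4}
$$
Thus $\nabla\mathcal F(0)=0$, and the Hessian of $\mathcal F$ at $0$ is a nonnegative quadratic form $\mathfrak q$.

The matrix $A=t\,e\otimes e_\beta$ corresponds to $\xi=th_\beta e$. Apply Lemma 2.1 to $th_\beta$, divide by $t^2$, and let $t\to0$. We obtain
$$
\frac16\sum_{\gamma=1}^3\mathfrak q(e_\gamma\otimes e_\beta)=\frac12\operatorname{Av}_e\mathfrak q(e\otimes e_\beta)\le C\mathcal K(h_\beta).
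$$
Each term on the left is nonnegative, so $\mathfrak q(e_\beta\otimes e_\beta)\le C\mathcal K(h_\beta)$.

Now take $A=tI$ in (4.4). The Cauchy–Schwarz inequality for $\mathfrak q$ gives
$$
E''(R;u)\le\mathfrak q(I)\le3\sum_\beta\mathfrak q(e_\beta\otimes e_\beta)\le C\sum_\beta\mathcal K(h_\beta).
$$
The two bounds of the theorem follow from (4.1) and (4.2). ∎

*Proof of Corollary 1.2.* The largest squared frequency is the maximum of $E''(R;u)/\sum_jM_j|u_j|^2$ over $u\ne0$. Apply the first bound of Theorem 1.1. ∎

*Proof of Theorem 1.3.* Put $K_n=pn^3$. Choose a ground state $\Psi_n$ for $R^{(n)}$, and define the nonnegative matrix
$$
(\Theta_n)_{\beta\gamma}=\operatorname{Re}\sum_i\langle\partial_{i,\beta}\Psi_n,\partial_{i,\gamma}\Psi_n\rangle .
$$
The kinetic energy of $\Psi_n$ is $T_n=\frac12\operatorname{tr}\Theta_n$.

We use the stability of matter [8] in the following form. For all nuclear positions and all normalized antisymmetric states, half the kinetic energy plus the potential energy is at least $-C_z(N+K)$. The constant $C_z$ depends only on the largest charge.

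Consequently $E(FR^{(n)})/K_n$ is bounded below, uniformly in $F$ and $n$. Pass to a subsequence along which $E(R^{(n)})/K_n\to W(I)$. Stability also bounds $T_n/K_n$ along this subsequence. We may therefore assume that $\Theta_n/K_n$ converges to a matrix $\Theta$.

**Step 1.** Apply Theorem 1.4 to $R^{(n)}$ with $f_j=s\,k\cdot R_j$, where $0<s\le c$. Then $L_j(f)\le s$, and the displaced configuration is $(I+s\,e\otimes k)R^{(n)}$.

Nearest-neighbour distances in $R^{(n)}$ are at least those in the infinite crystal, and $w$ is decreasing. Fatou's lemma gives
$$
\operatorname{Av}_eW(I+s\,e\otimes k)\le W(I)+\frac{Cs^2}p\sum_{j=1}^pw(\delta_j).
$$
The left side equals $W(I)+\frac{s^2}6\operatorname{tr}Q(k)+o(s^2)$. Letting $s\to0$ proves (1.1).

**Step 2.** We now use the linear function $h(x)=s\,k\cdot x$, with $0<s\le1/2$. By Lemma 2.1, the averaged potential energy is unchanged. The Jacobian is constant, and for $v\in\mathbb C^3$ we have
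$$
\operatorname{Av}_e\Big|v-\frac{s(e\cdot v)}{1+s\,e\cdot k}\,k\Big|^2
=|v|^2+\frac{s^2}3\big(|v|^2+2|k\cdot v|^2\big)+O(s^3|v|^2).
$$
Insert this in (2.1), divide by $K_n$, and use Fatou's lemma again:
$$
\operatorname{Av}_eW(I+s\,e\otimes k)\le W(I)+\frac{s^2}6\big(\operatorname{tr}\Theta+2k\cdot\Theta k\big)+Cs^3\operatorname{tr}\Theta .
$$
Hence $\operatorname{tr}Q(k)\le\operatorname{tr}\Theta+2k\cdot\Theta k$. Averaging over $k$ and writing $T=\frac12\operatorname{tr}\Theta$, we obtain
$$
3Mv_{\rm rms}^2\le\frac53\operatorname{tr}\Theta=\frac{10}3T .\tag{4.5}
$$

**Step 3.** Dilating $\Psi_n$ together with the nuclei gives
$$
E(\lambda R^{(n)})\le\lambda^{-2}T_n+\lambda^{-1}\big(E(R^{(n)})-T_n\big),\qquad\lambda>0.
$$
In the limit,
$$
W(\lambda I)\le\lambda^{-2}T+\lambda^{-1}\big(W(I)-T\big),
$$
with equality at $\lambda=1$. The derivatives of the two sides therefore agree at $\lambda=1$. This is the virial identity $T=-W(I)+3P\Omega$. Inserting it in (4.5) proves (1.2). ∎
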